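# Approximate counting of real roots for random polynomial systems in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of counting the real solutions of $n$ homogeneous polynomial equations in $n+1$ unknowns drawn from the Kostlan–Shub–Smale model. There are typically exponentially many solutions, and the known counting algorithms take time exponential in $n$. We first show that the Wiener chaos expansion of the root count converges rapidly when each equation is weighted by its degree. We then show that its terms are spherical averages of polynomials in matrix traces, and can be evaluated at a cost polynomial in the accuracy they deliver. This gives a deterministic algorithm that, with high probability, finds the number of real solutions within relative error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$. The bound holds for every degree pattern as long as $\varepsilon\ge 2^{-cn}$. For equal or bounded degrees it holds for all $\varepsilon$, so the algorithm is a fully polynomial-time approximation scheme.

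## 1 Introduction

Counting the real solutions of a polynomial system is a basic task of computational algebraic geometry. Let $f=(f_1,\dots,f_n)$ be real homogeneous polynomials in $x_0,\dots,x_n$ of degrees $d_1,\dots,d_n\ge2$, and let $Z=Z(f)$ be the number of their common zeros in $\mathbb{RP}^n$. A generic system has $d_1\cdots d_n$ complex zeros, but $Z$ depends on the coefficients and is hard to find in the worst case. For integers $a_l$ and $b$, the quadratic system
$$x_l^2=x_0^2\quad(1\le l<n),\qquad x_n^2+\Big(\sum_{1\le l<n}a_lx_l-bx_0\Big)^2=\tfrac12x_0^2$$
has two real zeros for each sign vector solving $\sum a_lx_l=b$. Computing $Z$ is therefore #P-hard, and approximating it within any factor is NP-hard.

The standard average-case model is due to Kostlan [12] and Shub and Smale [22]:
$$f_l(x)=\sum_{|\alpha|=d_l}\binom{d_l}{\alpha}^{1/2}\xi_{l,\alpha}\,x^\alpha,\qquad \xi_{l,\alpha}\ \text{i.i.d. }N(0,1).\tag{1.1}$$
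In this model $\mathbb EZ=\mu:=\sqrt{d_1\cdots d_n}$. Smale's 17th problem [23] asked for an algorithm that finds one zero of the complex version of (1.1) in average time polynomial in the number $S$ of coefficients. It was solved in [4, 7, 14]. Smale also raised the harder analogous problems over the reals.

For real counting, two kinds of results are available. Symbolic methods [3, 15, 20] compute $Z$ in $(\max_l d_l)^{O(n)}$ operations, and the numerical algorithm of Cucker, Krick, Malajovich and Wschebor [9] is also exponential in $n$. On the other hand, $Z/\mu\to1$ in probability as $n\to\infty$ [2, 24, 25], so the constant $\mu$ is a first approximation. Its accuracy is limited, since for a fixed even degree the relative fluctuations of $Z$ are at least of inverse polynomial order (Proposition 3.1). To our knowledge, no polynomial-time algorithm was known to reach arbitrary inverse polynomial accuracy.

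This leaves two questions:

- Can $Z$ be found, on a typical input, within relative error $n^{-A}$ in polynomial time for every fixed $A$?
- Can the cost be made polynomial in $1/\varepsilon$ as well, for every relative error $\varepsilon$?

### 1.1 Main contributions

We answer the first question positively for all degree patterns, and the second for equal or bounded degrees.

1. We bound the tail of the chaos expansion of $Z$, graded by the degrees of the equations. The terms of weight at least $m$ have relative variance at most $\binom{n+m}{n}^{-c}$, up to a polynomial factor. The bound allows $m$ to grow linearly with $n$.

2. We evaluate all terms of weight less than $m$ exactly, in time polynomial in $S$ and $\binom{n+m}{n}$. The same binomial coefficient thus governs both error and cost.

3. We deduce a deterministic approximation algorithm with running time $(S/\varepsilon)^{O(1)}$. For instance, the number of real solutions of $n$ random quadrics can be found within relative error $2^{-\sqrt n}$ in time $2^{O(\sqrt n)}$.

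We do not obtain exact counting in polynomial time. For very unequal degrees and exponentially small $\varepsilon$, the exponent in our running time grows with the degrees.

### 1.2 Related works

Concentration of $Z$ in high dimension was proved by Wschebor [25], Azaïs and Wschebor [2] and Subag [24], using the two-point Kac–Rice formula. We use the same formula for two correlated systems and continue it analytically in the correlation. Chaos expansions of zero counts were developed by Kratz and León [13]. Armentano, Azaïs, Dalmao and León [1] used them to prove a central limit theorem for (1.1) with $n$ fixed and the degree growing. Notarnicola [19] expanded Gaussian determinants in terms of zonal polynomials, which also enter our algorithm through a formula of Constantine [8].

On the algorithmic side, Montanari and Subag [17] find one real solution of a slightly underdetermined random system in polynomial time. Truncated expansions have been used for average-case counting of permanents by Eldar and Mehraban [10] and by Ji, Jin and Lu [11], and for spin glass partition functions by Bencs, Huang, Lee, Liu and Regts [5]. Our algorithm follows this general strategy. The root count is a discontinuous function of the input, and we control the truncation in $L^2$, with no zero-free region.

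### 1.3 Organization

Section 2 fixes notation. Section 3 states the results on the expansion, and Section 4 gives the algorithm. Section 5 sketches the arguments and Section 6 concludes. Complete proofs are in the appendix.

## 2 Definitions and notation

Put
$$\delta=\min_l d_l,\qquad D=\max_l d_l,\qquad S=\sum_l\binom{n+d_l}{n},\qquad \Theta_m=\binom{n+m}{n}.$$
As in Smale's problem, the input is a list of real coefficients. An *operation* is an arithmetic operation, a comparison or a square root. We use square roots only to form $\mu$.

By Bézout's theorem $Z$ is almost surely bounded, so $Z/\mu$ has a Hermite expansion in the variables $\xi_{l,\alpha}$. Since $Z$ is unchanged by $f_l\mapsto-f_l$, only terms of even degree $2k_l$ in the coefficients of each $f_l$ occur. Such a term has *weight* $\sum_l d_lk_l$. Let $Z_j$ be the sum of the terms of weight $j$. Then
$$Z/\mu=\sum_{j\ge0}Z_j,\qquad Z_0=1,\qquad \Delta_m:=\mathbb E\Big(Z/\mu-\sum_{j<m}Z_j\Big)^2=\sum_{j\ge m}\mathbb EZ_j^2 .$$

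For a parameter $\rho$ we write
$$z=\rho^2,\qquad \rho_l=\rho^{d_l},\qquad z_l=\rho_l^2,\qquad \zeta_l=\frac{z_l}{1-z_l}.$$
For $0\le\rho<1$, a *$\rho$-noisy copy* of $f$ has components $\rho_lf_l+\sqrt{1-z_l}\,\tilde f_l$, where $\tilde f$ is an independent copy of $f$. Let $T_\rho$ denote averaging over this noise. Mehler's formula gives $T_\rho Z/\mu=\sum_jz^jZ_j$.

Integrals over $\mathbb S^n$ are with respect to the uniform probability measure. For $x\in\mathbb S^n$, let $J(x)$ be the $n\times n$ matrix whose $l$th row is $d_l^{-1/2}$ times the tangential gradient of $f_l$, in an orthonormal tangent basis. The entries of $f(x)$ and $J(x)$ are independent standard Gaussians. We write $G$ for a standard Gaussian $n\times n$ matrix, and $\mathcal D(L)=|\det L|/\mathbb E|\det G|$.

The symbols $c,C$ denote positive absolute constants that may change between occurrences. Subscripts indicate any dependence.

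## 3 Polynomial approximation of the root count

### 3.1 Decay of the expansion

Our first result bounds the truncation error.

**Theorem 3.1.** *There are absolute constants $c_0,c,C,n_0>0$ such that, for every $n\ge n_0$, every degree pattern and every integer $1\le m\le c_0\delta n$,*
$$\Delta_m\le Cn^4D^2\,\Theta_m^{-c}.$$

For a fixed degree, accuracy $n^{-A}$ is therefore reached by a polynomial of degree $O(A+1)$ in the coefficients. For even degrees, this order cannot be improved.

**Proposition 3.1.** *Suppose $d_1$ is even and $k\ge1$. Every polynomial $\Pi$ of degree less than $2k$ in the coefficients of $f$ satisfies*
$$\mathbb E(Z/\mu-\Pi)^2\ge\frac{1}{2k}\,(n+1)^{-d_1k}.$$

To pass from additive to relative error we need a lower tail bound for $Z$.

**Proposition 3.2.** *For every $B>0$ there are $n_B$ and $C_B$ such that $\mathbb P(Z<\mu/2)\le C_Bn^{-B}$ whenever $n\ge n_B$ and $D\le n^2$.*

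### 3.2 Evaluation by matrix traces

The polynomial $Z_j$ depends on $S$ variables, and listing its monomials would be too expensive when $j$ is comparable to $n$. We work with polynomials in the $n+1$ variables $x$ instead.

**Theorem 3.2.** *For $1\le m\le\delta n$, the numbers $Z_0,\dots,Z_{m-1}$ can be computed exactly from $f$ in $(S\Theta_m)^C$ operations.*

**Remark 3.1.** For quadrics $f_l(x)=x^\top Q_lx$ with $Q_l$ symmetric, the first nonconstant term is
$$Z_2=\frac{1}{2n(n+1)(n+3)}\sum_{l=1}^n\Big(2\operatorname{Tr}Q_l^2-(n+2)(\operatorname{Tr}Q_l)^2\Big).$$

## 4 The counting algorithm

We use one classical result: **for almost every $f$, the number $Z(f)$ can be computed in $D^{O(n)}$ operations.** One obtains the multiplication matrices of the quotient algebra from a Macaulay matrix [15], and then takes the signature of Hermite's trace form [3, 20]. We call this *exact counting*.

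Fix $B>0$, and let $A$ and $n_B$ be large enough in terms of $B$. On input $f$ and $\varepsilon\in(0,1)$, proceed as follows.

1. If $n<n_B$ or $D>n^2$, use exact counting.
2. Otherwise, look for the least $m\le c_0\delta n$ with $\Theta_m\ge(n/\varepsilon)^A$. If there is one, return $\widehat Z_\varepsilon=\mu\sum_{j<m}Z_j$.
3. If there is none, use exact counting.

**Theorem 4.1.** *For every $B>0$ there are $c_B,C_B>0$ such that this deterministic algorithm has the following properties, for every $n$ and every degree pattern.*

*(i) With probability at least $1-n^{-B}$ over $f$,*
$$|\widehat Z_\varepsilon-Z|\le\varepsilon Z\quad\text{simultaneously for all }\varepsilon\in(0,1).$$

*(ii) If $\varepsilon\ge\delta^{-c_Bn}$, it uses at most $(S/\varepsilon)^{C_B}$ operations.*

*(iii) For every $\varepsilon$, it uses at most $(S/\varepsilon)^{C_B\log D/\log\delta}$ operations.*

**Remark 4.1.** By (iii), the algorithm is a fully polynomial-time approximation scheme whenever $D\le\delta^{O(1)}$. This includes all bounded degree patterns. It also includes all systems with a common degree, with an exponent that does not depend on that degree.

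## 5 Outline of proofs

### 5.1 Outline of proof for Theorem 3.2

The Kac–Rice formula writes $T_\rho Z$ as a spherical average of a Gaussian factor times the expected absolute determinant of a shifted Gaussian matrix. The latter is a power series in the traces of powers of a matrix built from $J(x)J(x)^\top$. The coefficient of $z^j$ is then a polynomial of degree at most $2j$ in $x$, which we integrate monomial by monomial.

### 5.2 Outline of proof for Theorem 3.1

The series $\sum_jz^j\mathbb EZ_j^2$ is the average of a two-point function $K(\rho,t)$ over the inner product $t$ of two uniform points. Nearby pairs contribute $\delta^{-cn}$, up to a polynomial factor. For distant pairs and $\delta\ge3$, the function $K$ is analytic in a disc of radius $|t|^{-1/8}$, so its Taylor coefficients decay geometrically.

Quadratic equations need one more step. The number $x^\top Q_ly$ is determined by the value and gradient at $x$, and also by those at $y$. Hence one column of the two Jacobians stays correlated however far apart the points are. That column enters each determinant only through its component along the normal to the other columns. We show that the two normals are nearly orthogonal, which restores the decay.

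## 6 Conclusion

In the Kostlan–Shub–Smale model, the number of real solutions can be approximated to any inverse polynomial accuracy in polynomial time. For equal or bounded degrees the cost is polynomial in $1/\varepsilon$ throughout. Three questions remain open: whether the factor $\log D/\log\delta$ can be removed, whether the output can be certified for the given input, and whether exact counting is hard on average.

# Appendix

## A Preliminary results

We use the following elementary facts, for $u\in[0,1]$ and integers $0\le k\le n$:
$$u^m(1-u)^n\le\Theta_m^{-1},\qquad \Theta_{m+m'}\le\Theta_m\Theta_{m'},\qquad \Theta_{\delta k}\ge\delta^k,\qquad \Theta_{\delta n}\le\delta^{4n}.\tag{A.1}$$

### A.1 Correlated Gaussian determinants

For standard Gaussians $X,X'$ with correlation $r$,
$$\frac\pi2\,\mathbb E|XX'|=\sqrt{1-r^2}+r\arcsin r=\sum_{i\ge0}\beta_ir^{2i},\qquad \beta_i\ge0,\quad\sum_i\beta_i=\frac\pi2.\tag{A.2}$$

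Let $n\ge2$. For an $n\times(n-1)$ matrix $M$ of full rank, let $V$ be the volume spanned by its columns and $\nu$ a unit normal to them. Thus $|\det(g,M)|=V|\langle g,\nu\rangle|$. Let $M,M'$ be standard Gaussian matrices with entrywise correlation $\sqrt q$. Primes refer to $M'$, and $\tau=\langle\nu,\nu'\rangle$. Define
$$\omega_i(q)=\beta_i\frac{\mathbb E[VV'\tau^{2i}]}{(\mathbb EV)^2},\qquad W(q)=\sum_{i\ge0}\omega_i(q).$$

**Lemma A.1.**

*(i) For $q\in[0,1]$, we have $W(q)\le W(1)=\mathbb E\mathcal D(G)^2\le2\sqrt n$ and $W(q)\le\frac n{n-1}+2q\sqrt n$.*

*(ii) For every integer $r\ge1$, we have $\sum_{i\ge r}\omega_i(1/2)\le Cn^2(8r/n)^r$.*

*Proof.* (i) By (A.2), $W(q)=\mathbb E[\mathcal D(g,M)\mathcal D(g,M')]$, where $g$ is an independent standard Gaussian column. Since $\mathcal D(g,M)$ is even in $M$, its Hermite expansion shows that $W$ is a power series in $q$ with nonnegative coefficients. Hence $W(q)\le W(1)$ and $W(q)\le W(0)+qW(1)$.

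The variable $|\det G|$ is a product of independent chi variables $\chi_1,\dots,\chi_n$, and $\mathbb E\chi_l\,\mathbb E\chi_{l+1}=l$. Therefore
$$W(1)=\frac{n}{\mathbb E\chi_1\,\mathbb E\chi_n}\le\frac\pi2\sqrt n,$$
where we used $\mathbb E\chi_n\ge\sqrt n\,\mathbb E\chi_1$. Also $W(0)=n/(\mathbb E\chi_n)^2\le n/(n-1)$.

(ii) By Cauchy–Schwarz, the sum is at most
$$\frac\pi2\,\frac{(\mathbb EV^4)^{1/2}}{(\mathbb EV)^2}\,(\mathbb E\tau^{4r})^{1/2}.$$
Here $\mathbb EV^4=\prod_{l=2}^nl(l+2)\le(n+2)^2(n!)^2$, and $(\mathbb EV)^2\ge n!/(2\sqrt n)$ by (i). So the ratio is $O(n^{3/2})$.

To bound $\tau$, condition on $\nu'$ and rotate it to the last coordinate vector. The last row of $M'$ is then zero. By the Blaschke–Petkantschin formula [21, Section 7.2], its upper square block has density proportional to $|\det|$ with respect to the standard Gaussian law.

Write $M=(M'+M'')/\sqrt2$ with $M''$ an independent standard Gaussian matrix. The last row of $M$ is $g^\top/\sqrt2$ with $g$ standard Gaussian, independent of the upper block $\widehat M$. Gaussian noise contracts $L^2$ norms. So $\widehat M$ has a density $h$ with respect to the standard Gaussian law with $\|h\|_2^2\le2\sqrt n$.

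Solving $M^\top\nu=0$ gives
$$\tau^2=\frac1{1+\frac12|\widehat M^{-\top}g|^2}\le2\tau_0^2,\qquad \tau_0^2:=\frac1{1+|\widehat M^{-\top}g|^2}.$$
If $\widehat M$ is standard Gaussian, then $\tau_0^2$ is the squared last coordinate of a uniform unit vector in $\mathbb R^n$. Its $l$th moment is then at most $(2l-1)!!/n^l\le(l/n)^l$. A second use of Cauchy–Schwarz gives $\mathbb E\tau^{4r}\le\|h\|_2(8r/n)^{2r}$, and (ii) follows. ∎

### A.2 The one-point formula

For $0\le\rho<1$ define
$$Y_\rho(x)=\exp\Big(-\frac12\sum_l\zeta_lf_l(x)^2\Big)\,\mathbb E_G\,\mathcal D\big(G+\operatorname{diag}(\zeta_l)^{1/2}J(x)\big).\tag{A.3}$$

**Lemma A.2.** *We have $Y_\rho(x)=\sum_jz^jY_j(x)$, pointwise and in $L^2$, where $Y_j(x)$ is a sum of Hermite terms of weight $j$. Moreover $Z_j=\int Y_j(x)\,dx$, and with $k=\lceil m/\delta\rceil$,*
$$\sum_{j<m}\mathbb EY_j(x)^2\le2\sqrt n\binom{n+k}{k}.\tag{A.4}$$

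*Proof.* Given $f$, a $\rho$-noisy copy is a smooth nondegenerate Gaussian field whose value and tangential derivative at a point are independent. Apply the Kac–Rice formula [2, Theorem 6.2], and divide by the same formula at $\rho=0$. This gives
$$\frac{T_\rho Z}{\mu}=\int\prod_l\frac{e^{-\zeta_lf_l(x)^2/2}}{\sqrt{1-z_l}}\cdot T_\rho\big[\mathcal D(J(x))\big]\,dx.$$
Extracting $\sqrt{1-z_l}$ from row $l$ of the determinant shows that the integrand equals (A.3).

The $l$th factor in the product is Mehler's kernel at $(f_l(x),0)$. It equals $\sum_iz_l^ih_i(f_l(x))$, where $h_i$ is a multiple of the Hermite polynomial of degree $2i$ and $\sum_iw^i\,\mathbb Eh_i^2=(1-w)^{-1/2}$. The last factor has the Mehler expansion of the $L^2$ function $\mathcal D$, which is even in each row. Multiplying these expansions in independent variables gives the series for $Y_\rho$. Comparing coefficients gives the formula for $Z_j$.

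Terms of weight less than $m$ have total degree less than $2k$. Their squared norms therefore add up to at most $\binom{n/2+k}{k}\mathbb E\mathcal D(G)^2$, which proves (A.4). ∎

### A.3 The two-point formula

For $t=\langle x,y\rangle$, put
$$K_j(t)=\mathbb E[Y_j(x)Y_j(y)],\qquad K(\rho,t)=\mathbb E[Y_{\sqrt\rho}(x)Y_{\sqrt\rho}(y)]=\sum_j\rho^{2j}K_j(t).$$
Write $u=t^2$. For independent uniform $x,y$, the density of $t$ satisfies $\varphi_n(t)\le\sqrt n\,(1-u)^{n/2-1}$. By Lemma A.2 and monotone convergence,
$$\Delta_m=\lim_{\rho\uparrow1}\int_{-1}^1\mathcal T_m(\rho,t)\varphi_n(t)\,dt,\qquad \mathcal T_m(\rho,t):=\sum_{j\ge m}\rho^{2j}K_j(t).\tag{A.5}$$

Set $a_l=u^{d_l}$ and $b_l=d_lu^{d_l-1}(1-u)$, and define
$$\sigma_l^2=1-\frac{z_lb_l}{1-z_la_l},\qquad c_l=-\rho_lt^{d_l-2}\,\frac{d_l-1-d_lu+z_la_l}{1-z_la_l},\qquad \gamma_l=\rho_lt^{d_l-1},$$
$$P=\prod_l(1-z_la_l)^{-1/2}.$$

**Lemma A.3.** *For $0\le\rho<1$ and $|t|<1$,*
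$$K(\rho,t)=P\cdot\mathbb E[\mathcal D(g,M)\mathcal D(g',M')].\tag{A.6}$$
*Here $M,M'$ are standard Gaussian $n\times(n-1)$ matrices with entrywise correlation $\gamma_l$ in row $l$. The pairs $(g_l,g_l')$ are centered Gaussian with variances $\sigma_l^2$ and covariance $c_l$, and are independent of each other and of $(M,M')$.*

*Proof.* Let $F,F'$ be conditionally independent $\sqrt\rho$-noisy copies of $f$. The product $Y_{\sqrt\rho}(x)Y_{\sqrt\rho}(y)$ is their normalized joint Kac–Rice density given $f$. After averaging over $f$, both have law (1.1), and $\mathbb E[F_l(x)F_l'(y)]=\rho_lt^{d_l}$. Thus $K$ is the normalized density of $(F(x),F'(y))$ at zero, which is $P$, times the conditional expectation of the product of the two normalized determinants.

Take the first tangent vector at each point along the great circle through $x$ and $y$. Take the same $n-1$ orthonormal transverse vectors at both points. The transverse derivatives are independent of the values and of the remaining derivatives, and have correlation $\gamma_l$.

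Along the circle, differentiate $\cos^{d_l}\vartheta$, where $t=\cos\vartheta$. The normalized derivative at one point has covariance $\pm\rho_l\sqrt{b_l}$ with the value at the other, with opposite signs at the two points. The two derivatives have covariance $\rho_lt^{d_l-2}(d_lu-d_l+1)$. Conditioning on both values being zero leaves variance $\sigma_l^2$ and covariance
$$\rho_lt^{d_l-2}(d_lu-d_l+1)-\frac{\rho_l^3t^{d_l}b_l}{1-z_la_l}=c_l .\qquad∎$$

## B Proofs of main results

### B.1 Proof of Theorem 3.1

Fix $\kappa\in(0,4^{-16}]$ so small that every $a\in(0,\kappa)$ satisfies
$$a^{3/8}\big(1+\log(1/a)\big)\le\tfrac18,\qquad 2a^{5/24}\log^2(1/a)\le\tfrac14.\tag{B.1}$$
We split (A.5) into the *near* region $u^\delta\ge\kappa$ and the *far* region $0<u^\delta<\kappa$.

**Step 1: the near region.** Here, for every $l$,
$$1-u\le\frac{1-u}{1-a_l}\le\frac1{1+u+\dots+u^{\delta-1}}\le\frac1{1+(\delta-1)\kappa}\le\delta^{-\kappa}.\tag{B.2}$$
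Cauchy–Schwarz in (A.6), together with Lemma A.1, gives $K\le2\sqrt n\,P\max_l\sigma_l^2$.

The quantity $1-a_l-b_l$ is the probability that a binomial variable with parameters $(d_l,1-u)$ is at least two. So it is at most $D^2(1-u)^2$. Also $1-z_l\le D(1-z)$ and $1-z_la_l\ge1-zu$. Therefore
$$\sigma_l^2=\frac{1-z_l(a_l+b_l)}{1-z_la_l}\le\frac{D(1-z)+D^2(1-u)^2}{1-zu}.$$
Apply (B.2) to $n-2$ factors of $P$, and bound the product of the other two by $(1-zu)^{-1}$. This gives
$$K\varphi_n\le2n\,\delta^{-\kappa(n-2)/2}\Big(D^2+\frac{D(1-z)}{(1-zu)^2}\Big).$$
Since $u\le|t|$, we have $\int_{-1}^1(1-z)(1-zu)^{-2}dt\le2$. Hence, uniformly in $\rho<1$ and for $n\ge4$,
$$\int_{\rm near}K\varphi_n\,dt\le8nD^2\delta^{-\kappa n/4}.\tag{B.3}$$

Next, $\mathcal T_m\le K+\sum_{j<m}|K_j|$ and $|K_j|\le\mathbb EY_j(x)^2$. By (B.2), the near region has probability at most $2\sqrt n\,\delta^{-\kappa n/4}$. Choose $c_0\le1/400$ and $n_0$ so that $\binom{n+k}{k}\le2^{\kappa n/8}$ whenever $n\ge n_0$ and $k\le c_0n+1$. Then (A.4), (B.3) and (A.1) give
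$$\int_{\rm near}\mathcal T_m\varphi_n\,dt\le CnD^2\delta^{-\kappa n/8}\le CnD^2\,\Theta_m^{-\kappa/32}.\tag{B.4}$$

**Step 2: analytic continuation in the far region.** Let $R=u^{-1/16}$, and allow complex $\rho$ with $|\rho|\le R$. Then $|z_l|\le a_l^{-1/8}$. We have
$$a_l<\kappa,\qquad u^{d_l-1}\le a_l^{1/2}\le u,\qquad d_l(1-u)\le\log(1/a_l).$$
So (B.1) implies
$$|z_l|a_l\le u/8,\qquad|z_l|b_l\le1/8,\qquad|\gamma_l|^2\le1/8 .$$
Consequently
$$\eta:=\max_l|1-\sigma_l^2|\le\tfrac17,\qquad |P|\le(1-u/2)^{-n/2}\le(1-u)^{-n/4}.\tag{B.5}$$

Put $s^2=\sum_l\sigma_l^2\nu_l^2$, which lies within $\eta$ of $1$, and let $s$ be its principal square root. For real $\rho\in[0,1)$, integrate out $g,g'$ in (A.6) using (A.2). This gives $K=P\sum_{i\ge0}H_i$, where
$$H_i=\frac{\beta_i}{(\mathbb EV)^2}\,\mathbb E\Big[VV'(ss')^{1-2i}\Big(\sum_lc_l\nu_l\nu_l'\Big)^{2i}\Big].$$

Expand the tensor-valued function $\Phi_i(M)=Vs^{1-2i}\nu^{\otimes2i}$ in orthonormal Hermite polynomials of $M$. Let $\widehat\Phi_i(\alpha,I)$ be its coefficient at the Hermite index $\alpha$ and tensor index $I\in\{1,\dots,n\}^{2i}$. Let $\alpha_l$ be the degree of $\alpha$ in row $l$. Then
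$$H_i=\frac{\beta_i}{(\mathbb EV)^2}\sum_{\alpha,I}\widehat\Phi_i(\alpha,I)^2\,c_{I_1}\cdots c_{I_{2i}}\prod_l\gamma_l^{\alpha_l}.$$
The function $\Phi_i$ is analytic in $\rho$ with values in $L^2$, and $|\gamma_l|^2\le1/8$. So this formula extends $H_i$ analytically to $|\rho|\le R$.

Suppose $\max_l|\gamma_l|^2\le q\le1$. Take absolute values, and replace every $|\gamma_l|$ by $\sqrt q$ and every $|c_l|$ by $\max_l|c_l|$. The sum that remains is
$$\sum_{\alpha,I}|\widehat\Phi_i(\alpha,I)|^2q^{|\alpha|/2}=\mathbb E\big[VV'(s\,\overline{s'})^{1-2i}\tau^{2i}\big],$$
where $M,M'$ now have correlation $\sqrt q$ in every row. Hence
$$|H_i|\le(1+\eta)\,\omega_i(q)\,\theta^{2i},\qquad \theta:=\frac{\max_l|c_l|}{1-\eta}.\tag{B.6}$$

We now bound $\theta$. Since $a_l<1/4\le(1-1/d_l)^{d_l}$, we have $d_l-1-d_lu\ge0$. It follows that
$$|c_l|^2\le2|z_l|\,u^{d_l-2}d_l^2(1-u)^2 .$$
If $d_l\ge3$, then $u^{d_l-2}\le a_l^{1/3}$, and the right side is at most $1/4$ by (B.1). If $d_l=2$, it is at most $8R^4$, and in this case $R^4\ge16$. Thus, on $|\rho|\le R$,
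$$\theta\le1\ \text{ if }\delta\ge3,\qquad \theta^2\le11R^4\le R^8\ \text{ if }\delta=2.\tag{B.7}$$

When $\delta=2$ and $|\rho|\le1$, there is a better bound. We have $b_l\le2u(1-u)$ and $a_l\le u^2$, so $\eta\le2u/(1+u)$. Rows of degree two satisfy
$$|c_l|\le\frac{1-2u+u^2}{1-u^2}=\frac{1-u}{1+u}\le1-\eta,$$
and the other rows satisfy $|c_l|\le1/2\le1-\eta$. Therefore, for every degree pattern,
$$\theta\le1\quad\text{on }|\rho|\le1.\tag{B.8}$$

**Step 3: Taylor remainders in the far region.** Write $K=K^{(1)}+K^{(2)}$ as follows. If $\delta\ge3$, take $K^{(1)}=K$. If $\delta=2$, take $K^{(1)}=P\sum_{i<m/8}H_i$. We use (B.6) with $q=1/2$.

In both cases, (B.5), (B.7) and Lemma A.1(i) give
$$|K^{(1)}|\le4\sqrt n\,(1-u)^{-n/4}R^m\quad\text{on }|\rho|\le R .$$
Apply Cauchy's estimates, and note that $1-1/R\ge(1-u)/16$. For $0\le\rho<1$, the Taylor terms of $K^{(1)}$ of order at least $2m$ then sum in absolute value to at most
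$$64\sqrt n\,(1-u)^{-n/4-1}u^{m/16}.$$

It remains to treat $K^{(2)}$ when $\delta=2$. In this case $m\le n/200$, so $(8m/n)^2\le m/(3n)$ and $\Theta_m\le(3n/m)^m$. By (B.8) and Lemma A.1(ii) with $r=\lceil m/8\rceil$, on the unit disc we have
$$|K^{(2)}|\le Cn^2(1-u)^{-n/4}(8m/n)^{m/8}\le Cn^2(1-u)^{-n/4}\,\Theta_m^{-1/16}.$$
Every Taylor coefficient of $K^{(2)}$ obeys the same bound. So its remainder after the first $2m$ terms is at most $2m+1\le n$ times that bound.

Combining the two parts, for $n\ge11$ we get
$$\mathcal T_m\varphi_n\le Cn^4(1-u)^{n/16}\big(u^{m/16}+\Theta_m^{-1/16}\big)\le Cn^4\,\Theta_m^{-1/16},$$
where the last step uses (A.1). Together with (B.4) and (A.5), this proves the theorem with $c=\kappa/32$. ∎

### B.2 Proof of Proposition 3.1

Equip forms of degree $d_1$ with the inner product for which $f_1$ is a standard Gaussian vector. Its reproducing kernel is $\langle x,y\rangle^{d_1}$. The form $h(x)=|x|^{d_1}$ equals $\int\langle x,y\rangle^{d_1}dy\big/\mathbb Et^{d_1}$. Hence
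$$\|h\|^2=\frac1{\mathbb Et^{d_1}}=\prod_{l=1}^{d_1/2}\frac{n+2l-1}{2l-1}\le(n+1)^{d_1/2}.$$

Since $h=1$ on the sphere, the Kac–Rice formula gives $\mathbb EZ(f_1+wh,f_2,\dots,f_n)=\mu e^{-w^2/2}$. Let $\xi=\langle f_1,h\rangle/\|h\|$, and let $\mathrm{He}_j$ be the monic Hermite polynomials. By the Gaussian shift formula, the same expectation equals
$$\sum_j\frac{(w\|h\|)^j}{j!}\,\mathbb E[Z\,\mathrm{He}_j(\xi)].$$
Comparing coefficients of $w^{2k}$, the projection of $Z/\mu$ on $\mathrm{He}_{2k}(\xi)$ has squared norm
$$\binom{2k}{k}4^{-k}\|h\|^{-4k}\ge\frac{(n+1)^{-d_1k}}{2k}.$$
This projection is orthogonal to every polynomial of degree less than $2k$. ∎

### B.3 Proof of Proposition 3.2

We first show that $\operatorname{Var}(Z/\mu)\le Cn^{-1/4}$ for large $n$. This variance is $\lim_{\rho\uparrow1}\int K\varphi_n\,dt-1$. We bound the integral over three ranges.

- The near region contributes an exponentially small amount, by (B.3) and $D\le n^2$.
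- In the far region, (B.5), (B.6) and (B.8) give $K\varphi_n\le4n(1-u)^{n/4-1}$. So its part with $u>n^{-3/4}$ contributes $O(ne^{-n^{1/4}/8})$.
- For $u\le n^{-3/4}$, use (B.6) with $q=u$, together with $\eta\le2u$ and Lemma A.1(i). This gives $K\le(1-u^2)^{-n/2}(1+2u)W(u)\le1+Cn^{-1/4}$.

These three bounds prove the variance estimate.

Now fix an integer $k$ and take $m=\delta k$. For large $n$, Theorem 3.1 and $\Theta_m\ge(n/2k)^{2k}$ give $\Delta_m\le C_kn^{8-2ck}$. Choose $k$ so that $2ck\ge B+8$.

The polynomial $\Pi=\sum_{1\le j<m}Z_j$ has degree less than $2k$, and $\mathbb E\Pi^2\le Cn^{-1/4}$. Gaussian hypercontractivity [6, Theorem 1.6.2] gives $\|\Pi\|_p\le p^k\|\Pi\|_2$ for $p\ge2$. Taking $p=8B+2$ and applying Markov's inequality, we obtain
$$\mathbb P(Z<\mu/2)\le\mathbb P(|\Pi|>1/4)+16\Delta_m\le C_Bn^{-B}.\qquad∎$$

### B.4 Proof of Theorem 3.2

Constantine's formula for the determinant of a noncentral Wishart matrix ([8]; [18, Theorem 10.3.7]) states that, for an $n\times n$ matrix $L$,
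$$\mathbb E\,\mathcal D(G+L)=\sum_{r\ge0}\frac1{r!}\sum_{\lambda\vdash r}\frac{(-1/2)_\lambda}{(n/2)_\lambda}\,C_\lambda\big(-\tfrac12LL^\top\big).\tag{B.9}$$
The inner sum is over partitions with at most $n$ parts. Here $(a)_\lambda=\prod_i(a-\frac{i-1}2)_{\lambda_i}$ is a product of rising factorials, and $C_\lambda$ is the zonal polynomial.

Each $C_\lambda$ is a rational combination of products of traces of powers of its argument. For $\lambda\vdash r$, the coefficients can be found in $2^{O(r)}$ operations. One applies Gram–Schmidt to the monomial symmetric functions, for an inner product that is diagonal in the power sums, and normalizes so that $\sum_{\lambda\vdash r}C_\lambda=(\operatorname{Tr})^r$ [16, Sections VI.10 and VII.2].

Take $L=\operatorname{diag}(\zeta_l)^{1/2}J(x)$. By Euler's identity, on the sphere $LL^\top$ has the same power traces as the matrix $X$ with entries
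$$X_{ll'}=\frac{\zeta_l}{d_l}\Big(\langle\nabla f_l(x),\nabla f_{l'}(x)\rangle-d_ld_{l'}f_l(x)f_{l'}(x)\Big).$$

We evaluate (A.3) as a power series in $z$ modulo $z^m$, with coefficients that are polynomials in $x$. Since $\zeta_l$ is divisible by $z^{d_l}$, we may delete all indices with $d_l\ge m$. For the same reason, only terms with $r<m/\delta\le n$ in (B.9) contribute. For these terms $2^r\le\binom{2r}{r}\le\Theta_m$.

The coefficient of $z^j$ in an entry of a power of $X$ has degree at most $2j+m$ in $x$. In a product of traces, or in the exponential factor of (A.3), it has degree at most $2j$. So every polynomial we need has degree at most $3m$. By (A.1), it has at most $(3m+1)\Theta_m^3$ monomials.

Forming the powers of $X$, the products of their traces and the truncated exponential therefore takes $(S\Theta_m)^{O(1)}$ operations. The result is the list of polynomials $Y_j(x)$ for $j<m$.

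Finally, $Z_j=\int Y_j(x)\,dx$ by Lemma A.2. Monomials with an odd exponent integrate to zero, and
$$\int x^{2\alpha}dx=\frac{\prod_i(2\alpha_i-1)!!}{(n+1)(n+3)\cdots(n+2|\alpha|-1)}.$$
Integrating term by term completes the computation. ∎

### B.5 Proof of Theorem 4.1

**Accuracy.** Exact counting is almost surely correct, so only step 2 needs analysis. There $n\ge n_B$ and $D\le n^2$. Let $c$ be the constant of Theorem 3.1. Consider the event that
$$\Big|Z/\mu-\sum_{j<m}Z_j\Big|\le\Theta_m^{-c/4}\quad\text{for every }m\le c_0\delta n\text{ with }\Theta_m\ge n^A .$$
There are at most $n^3$ such $m$. By Theorem 3.1 and Chebyshev's inequality, the event fails with probability at most $Cn^{11-Ac/2}$.

Take $A=(2B+24)/c$, and apply Proposition 3.2 with $B+1$ in place of $B$. For $n_B$ large, the event above and the event $Z\ge\mu/2$ hold together with probability at least $1-n^{-B}$. On their intersection, for every $\varepsilon$ that leads to step 2,
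$$|\widehat Z_\varepsilon-Z|\le\mu(\varepsilon/n)^{Ac/4}\le\varepsilon\mu/2\le\varepsilon Z .$$

**Cost.** In step 1, either $n$ is bounded or $S\ge(D/n)^n\ge D^{n/2}$. In both cases exact counting costs $S^{O_B(1)}$.

In step 2, minimality of $m$ and (A.1) give $\Theta_m\le(n+1)(n/\varepsilon)^A$. By Theorem 3.2, the cost is $(S/\varepsilon)^{O_B(1)}$.

If step 3 is reached, then with $k=\lfloor c_0n\rfloor$ we have
$$(n/\varepsilon)^A>\Theta_{\delta k}\ge\delta^{c_0n/2}.$$
For $n_B$ large, this forces $\varepsilon<\delta^{-c_Bn}$ with $c_B=c_0/(4A)$, which proves (ii). In that case exact counting costs
$$D^{O(n)}\le\varepsilon^{-O_B(\log D/\log\delta)},$$
which proves (iii). ∎
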